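# Linear vanishing of the superfluid density of lattice hard core bosons near a crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state superfluid density of hard core bosons in a periodic potential is at most a constant times the distance of the density from that of a crystal. The bound holds in the thermodynamic limit, for vacancy and interstitial doping, on the square and triangular lattices, in three regimes. If the nearest-neighbour interaction $V$ and the hopping $t$ satisfy $|V|\le 2t$, it holds at every density plateau of every periodic potential, with no small parameter. The slope at a plateau of width $\Delta$ is then at most of order $1+t/\Delta$. For strong pinning it holds at the registered crystal for all $V\ge0$. For small hopping it also holds at crystals that break the symmetry of the potential.

## I. Introduction

Whether an adsorbed $^4$He layer can flow without friction while it is in registry with its substrate is an old question [1]. The same question can be asked of cold atoms in an optical superlattice. Dang and Boninsegni [2] addressed it by Monte Carlo simulations of hard core bosons with nearest-neighbour repulsion and a superlattice of pinning sites. They found a superfluid response on both sides of the registered crystal and none at the crystal density $\rho_0$ itself. They proposed that this vanishing is a general feature of such systems.

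For comparison with experiment one needs more than a zero at one density. One needs to know how large the signal can be at a small doping $\delta=\rho-\rho_0$. Scaling theory predicts a superfluid density $\rho_s\propto|\delta|$ near a Mott insulator [3], and it has been argued that a supersolid requires vacancies or interstitials [4].

The rigorous results known to us do not give such a law. Insulating phases have been constructed at small hopping [5,6] and in a strong staggered potential [7]. A charge gap is known to exclude off-diagonal long-range order [8], and a spectral gap makes the bulk insensitive to a twist of the boundary conditions [9]. These results concern the undoped system. Upper bounds on $\rho_s$ in terms of the kinetic energy or a one-body trial phase [10,11] apply at any density. However, they do not vanish at $\rho_0$, because virtual hopping persists in the crystal.

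In this work we prove that
$$
\rho_s\le C\,|\rho-\rho_0| \tag{1}
$$
for the Hamiltonian of Ref. [2], in the following cases.

1. $|V|\le2t$, for any periodic potential and any density plateau (Theorem 1).
2. Pinning strength $\epsilon\ge 8zt$, where $z$ is the coordination number, for any $V\ge0$ and the registered crystal (Theorem 2).
3. Small $t$, for any family of translation-related classical crystals obeying a Peierls condition. This includes the solids at densities $1/3$ and $2/3$ on the triangular lattice (Theorem 3).

In these cases the vanishing observed in Ref. [2] becomes a theorem, and it is the special case $\delta=0$ of a quantitative law. No assumption is made about the doped state. We do not prove that $\rho_s>0$ for $\delta\neq0$.

Section II defines the model. Section III reduces (1) to a property of the undoped crystal. Section IV establishes that property in the three cases, and Sec. V concludes.

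## II. Model

We consider an $L\times L$ periodic square ($z=4$) or triangular ($z=6$) lattice with unit spacing, with at most one boson per site, and
$$
H=-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+\mathrm{h.c.})+V\sum_{\langle xy\rangle}n_xn_y+\sum_xu_xn_x .
$$
Here $t>0$, the potential $u$ is periodic, and $L$ is a multiple of its period. In Ref. [2], $u_x=-\epsilon$ on a set $P$ of pinning sites and $u_x=0$ elsewhere. The density of $P$ is $1/4$ on the triangular lattice and $1/3$ on the square lattice, and no two of its sites are adjacent.

Let $K=H-\mu N$. The ground state energy per site $e(\rho)$ of $H$ in the thermodynamic limit is convex and Lipschitz on $[0,1]$. Define
$$
g(\mu)=\min_\rho\,[e(\rho)-\mu\rho],\qquad w_\mu(\rho)=e(\rho)-\mu\rho-g(\mu)\ge0 .
$$
A density $\rho_0\in(0,1)$ is a *plateau* of width $\Delta=\mu_+-\mu_->0$ if the left and right derivatives of $e$ at $\rho_0$ are $\mu_-<\mu_+$. In that case $w_\mu(\rho_0)=0$ for all $\mu\in[\mu_-,\mu_+]$.

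We define the superfluid density through winding numbers [12], as in simulations. Fix a unit vector $\mathbf e$, and assign to a hop $x\to y$ the displacement $d=\mathbf e\cdot(\mathbf r_y-\mathbf r_x)$. Let $X$ be the sum of $d$ over all hops of an imaginary-time history at inverse temperature $\beta$. Then
$$
\rho_s(\rho)=\limsup\frac{2\langle X^2\rangle}{zt\,\beta L^2}.
$$
The limit is taken along any sequence with $L\to\infty$, $\beta\to\infty$ and mean density tending to $\rho$, in either the canonical or the grand-canonical ensemble. This includes the choice $\beta\approx L$ of Ref. [2]. Along any such sequence $\langle H\rangle/L^2\to e(\rho)$. With this normalization the ideal Bose gas has $\rho_s=\rho$.

## III. Methodology

Let $B$ be a box of $\ell\times\ell$ sites, with $\ell$ a multiple of the period. Let $\partial B$ be the set of its sites that have a neighbour outside. The operator $K_B$ consists of the terms of $K$ inside $B$, and its lowest eigenvalue is $E_B=g(\mu)\ell^2+O(\ell)$. For $h>0$ put $\varphi_x=h\,\mathbf e\cdot\mathbf r_x$ and
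$$
M=K_B-Q,\qquad Q=t\sum_{x\in\partial B}\big(e^{-\varphi_x}a_x^\dagger+e^{\varphi_x}a_x\big).
$$
Thus $M$ describes a box that exchanges particles through its boundary, with a bias that rewards transport across it. It is gauge equivalent to a box in an imaginary vector potential [13].

In the basis of occupation configurations $S$, the matrix $M$ is irreducible and its off-diagonal entries are nonpositive. By the Perron–Frobenius theorem, its eigenvalue $\mathcal E_B$ of least real part is real and simple, with positive right and left eigenvectors $R$ and $\tilde R$. Also $\mathcal E_B\le E_B$.

We call $(\mu,h)$ *insulating* if
$$
\mathcal E_B\ge g(\mu)\ell^2-O(\ell)\qquad(\ell\to\infty),
$$
that is, if the bias gains only a boundary energy.

**Proposition 1.** *If $(\mu,h)$ is insulating, then for every density $\rho$,*
$$
\rho_s(\rho)\le\frac{4\,w_\mu(\rho)}{zt\,h^2}. \tag{2}
$$

Since $w_\mu$ is Lipschitz, (2) implies (1) whenever $w_\mu(\rho_0)=0$. Bounding a variance by the response to a finite bias is the idea behind the thermodynamic uncertainty relation for Markov processes [14]. Our proof is direct.

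*Proof.* Let $\Gamma(S,S')\ge0$ be the Gibbs density matrix, and let $F$ be any real function of the configuration. We write $\nabla F=F(S')-F(S)$ for a move $S\to S'$. Sums over moves count both directions.

Histories are periodic in time, so $X$ is also the sum of $d+\nabla F$ over all hops. Its second moment is the sum of a diagonal term and a Duhamel product of the operator $J=t\sum(d+\nabla F)|S'\rangle\langle S|$ with itself. This operator is real and antisymmetric, so the Duhamel product is nonpositive. We obtain the usual variational bound [10]
$$
\langle X^2\rangle\le\beta t\sum_{\rm hops}\Gamma(S,S')\,(d+\nabla F)^2. \tag{3}
$$

We construct $F$ from the eigenvectors of $M$. Define a function $f$ of the configuration in $B$ by
$$
G\equiv\tfrac12\ln(\tilde R/R)=hf+\sum_{x\in B}\varphi_xn_x .
$$
The positive vector $(R\tilde R)^{1/2}$ is both a right and a left eigenvector of $e^GMe^{-G}$, with eigenvalue $\mathcal E_B$. By Perron–Frobenius, the symmetric part of this matrix is therefore bounded below by $\mathcal E_B$. Its off-diagonal entries are $-t\cosh[h(d+\nabla f)]$ for a hop inside $B$, and $-t\cosh(h\nabla f)$ for a flip of the occupation of a site of $\partial B$. Hence every unit vector $q\ge0$ satisfies
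$$
t\sum_{\rm hops}q(S)q(S')\big\{\cosh[h(d+\nabla f)]-1\big\}
+t\sum_{\rm flips}q(S)q(S')\cosh(h\nabla f)\le\langle q|K_B|q\rangle-\mathcal E_B. \tag{4}
$$

Tile the lattice with translates of $B$, leaving $O(\ell L)$ sites uncovered, and let $F$ be the sum of $f$ over the boxes. For each box, let $q^2$ be the Gibbs probability distribution of its configuration.

Fix a bond and a change $S_B\to S_B'$ that a hop along it produces in the box. Since $\Gamma(S,S')^2\le\Gamma(S,S)\Gamma(S',S')$, the Cauchy–Schwarz inequality gives
$$
\sum_{\text{configurations outside }B}\Gamma(S,S')\le q(S_B)\,q(S_B'). \tag{5}
$$
This holds for bonds inside $B$ and for bonds leaving it. In particular $\langle q|K_B|q\rangle\le\langle K_B\rangle$.

For hops inside a box we use (5) and $s^2\le(2/h^2)(\cosh hs-1)$. For a hop between two boxes we use
$$
(d+\nabla f+\nabla f')^2\le3\,[1+(\nabla f)^2+(\nabla f')^2],
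$$
and likewise for a hop between a box and an uncovered site. We then apply (5) and the inequality $3zs^2\le(2/h^2)\cosh hs+C_h$, where $C_h$ depends only on $h$ and $z$. Since $\sum_{\rm flips}q(S)q(S')\le|\partial B|$, Eqs. (3) and (4) give
$$
\frac{\langle X^2\rangle}{\beta}\le\sum_B\Big[\frac2{h^2}\big(\langle K_B\rangle-\mathcal E_B\big)+O(\ell)\Big]+O(\ell L).
$$
Finally, $\sum_B\langle K_B\rangle=\langle K\rangle+O(L^2/\ell+\ell L)$. Dividing by $L^2$, and letting first $L\to\infty$ and then $\ell\to\infty$, gives (2). ∎

Two of our proofs use the following sufficient condition. Let $E_B(\rho_0)$ be the lowest eigenvalue of $K_B$ with $\rho_0\ell^2$ particles, and suppose that
$$
\mathcal E_B\ge E_B(\rho_0)-O(\ell). \tag{6}
$$
Tiling the lattice with boxes shows that $E_B(\rho_0)\ge[e(\rho_0)-\mu\rho_0]\ell^2-O(\ell)$. Together with $\mathcal E_B\le E_B$, condition (6) therefore implies both that $(\mu,h)$ is insulating and that $w_\mu(\rho_0)=0$.

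## IV. Results

### A. Every plateau for $|V|\le2t$

**Theorem 1.** *Let $|V|\le2t$, let $u$ be any periodic potential, and let $\rho_0$ be a plateau of width $\Delta$. Put $v=17zt$ and $\gamma=\min(\Delta/2,v)$. For every $\mu\in[\mu_-+\gamma,\mu_+-\gamma]$ and every $\rho$,*
$$
\rho_s(\rho)\le\frac{100\,v^2}{zt\,\gamma^2}\,w_\mu(\rho). \tag{7}
$$
*In particular $\rho_s(\rho_0)=0$, and there is an absolute constant $C$ such that*
$$
\limsup_{\rho\to\rho_0}\frac{\rho_s(\rho)}{|\rho-\rho_0|}\le C\Big(1+\frac t\Delta\Big). \tag{8}
$$

The constant depends neither on the strength nor on the period of the potential. No gap for neutral excitations is assumed.

The plateau will give exponential decay for the propagation of one extra particle or hole. The difficulty is that a current involves a macroscopic number of them. The next lemma removes this difficulty by showing that second-order perturbation theory in $Q$ bounds all orders. It is a Gaussian bound of Newman's type [15], derived from the quantum Lee–Yang theorem [16] (see Ref. [17] for a recent account). Our sources are not Hermitian, so we include the proof.

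Let $\omega_L$ be the $\beta\to\infty$ limit of the grand-canonical Gibbs state on the torus, and let $E$ be the lowest eigenvalue of $K$.

**Lemma 1.** *Let $|V|\le2t$ and $Q=\sum_x(s_xa_x^\dagger+\tilde s_xa_x)$, with $s_x,\tilde s_x\ge0$. For all $T>0$,*
$$
\ln\omega_L\big(e^{-T(K-E-Q)}\big)\le\int_0^T(T-\tau)\,\omega_L\big(Qe^{-\tau(K-E)}Q\big)\,d\tau. \tag{9}
$$

*Proof.* Consider $Z(\lambda)=\mathrm{Tr}\,e^{-(\beta-T)K}e^{-T(K-\lambda Q)}$ for $\beta>T$. We approximate it by a Trotter product $Z_\eta(\lambda)$ with small steps $\eta$, using
$$
2n_xn_y=\mathbb 1[n_x=n_y]+n_x+n_y-1.
$$
Up to a constant, there are four kinds of factors:

- $e^{cn_x}$, with $c$ real;
- $1+\lambda\eta s_xa_x^\dagger$;
- $1+\lambda\eta\tilde s_xa_x$;
- $1+\eta t(a_x^\dagger a_y+\mathrm{h.c.})-\frac12\eta V\,\mathbb 1[n_x=n_y]$.

To a factor $A$ we associate the polynomial $\sum\langle S'|A|S\rangle\prod_{x\in S'}\zeta_x\prod_{x\in S}\xi_x$. Call a polynomial *stable* if it is nonzero whenever all its variables, including $\lambda$, have positive real part.

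The first three polynomials are $1+e^c\zeta\xi$, $\,1+\zeta(\xi+\lambda\eta s_x)$ and $1+\xi(\zeta+\lambda\eta\tilde s_x)$. They are stable, because a product of two numbers with positive real part cannot equal $-1$.

In the fourth, replace $\xi_i$ by $1/\xi_i$ and multiply by $\xi_1\xi_2$, which does not affect stability. The result is the quadratic form
$$
\mathcal Q=b\,(\zeta_1\zeta_2+\xi_1\xi_2)+(\zeta_1\xi_2+\zeta_2\xi_1)+\eta t\,(\zeta_1\xi_1+\zeta_2\xi_2),\qquad b=1-\tfrac12\eta V .
$$
Its eigenvalues are one half of
$$
b+1+\eta t,\qquad -\eta(t+V/2),\qquad -\eta(t-V/2),\qquad \eta t-1-b .
$$
For $|V|\le2t$ and small $\eta$, exactly one of these is positive. Suppose that $\mathcal Q(\mathbf p+i\mathbf p')=0$, where $\mathbf p$ has positive entries and $\mathbf p'$ is real. Then $\mathbf p$ and $\mathbf p'$ are orthogonal with respect to $\mathcal Q$, and $\mathcal Q(\mathbf p')=\mathcal Q(\mathbf p)>0$. This would require two positive eigenvalues, so the fourth polynomial is stable too.

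Matrix products and the trace are formed by repeated contractions
$$
A_0+A_1\zeta+A_2\xi+A_3\zeta\xi\ \longmapsto\ A_0+A_3 .
$$
A contraction consists of setting $\xi=1/\zeta$, multiplying by $\zeta$, differentiating in $\zeta$ and letting $\zeta\to0$. By the Gauss–Lucas and Hurwitz theorems, it maps a stable polynomial to a stable one or to zero. Zero is excluded here, because the coefficients are nonnegative and the empty history gives a positive constant term.

Thus $Z_\eta(\lambda)\ne0$ for $\mathrm{Re}\,\lambda>0$. By particle conservation $Z_\eta$ is even in $\lambda$, so
$$
Z_\eta(\lambda)=Z_\eta(0)\prod_j(1+c_j\lambda^2),\qquad c_j>0 .
$$
Hence $\ln[Z_\eta(1)/Z_\eta(0)]\le\sum_jc_j=Z_\eta''(0)/[2Z_\eta(0)]$. Letting $\eta\to0$ and then $\beta\to\infty$ gives (9). ∎

*Proof of Theorem 1.* Fix $\mu$ as in the statement, and let $\omega$ be a limit point of $\omega_L$ as $L\to\infty$.

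*Step 1: the plateau gives a charge gap.* The state $\omega$ is periodic and gauge invariant, and it minimizes the energy density of $K$. Since $\mu$ is interior to the plateau, $\omega$ has density $\rho_0$. It therefore minimizes the energy density of $H-\mu'N$ for every $\mu'\in[\mu_-,\mu_+]$.

A periodic state of minimal energy density is a ground state, in the sense that the generator of time evolution in its GNS representation is nonnegative [18]. Let $\hat K$ and $\hat N$ be the commuting generators associated with $K$ and $N$, normalized to annihilate the vector representing $\omega$. Then $\hat K-(\mu'-\mu)\hat N\ge0$ for all such $\mu'$. It follows that $\hat K\ge\gamma$ in the sectors $\hat N=\pm1$.

*Step 2: one-particle decay.* Define
$$
\chi(x,y)=\int_0^\infty\Big[\omega\big(a_xe^{-\tau\hat K}a_y^\dagger\big)+\omega\big(a_y^\dagger e^{-\tau\hat K}a_x\big)\Big]d\tau .
$$
We estimate $\chi$ by the method of Hastings and Koma [19]. The real-time commutator has a spectral representation
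$$
c(s)\equiv\omega([a_x(s),a_y^\dagger])=\int e^{-is\Omega}\,d\nu(\Omega),\qquad \chi(x,y)=\int\frac{d\nu(\Omega)}{\Omega}.
$$
The measure $\nu$ has total variation at most 2, and by Step 1 it is supported on $|\Omega|\ge\gamma$.

The Lieb–Robinson bound [19,20] gives $|c(s)|\le2\min(1,e^{v|s|-r})$, where $r=|\mathbf r_x-\mathbf r_y|$. To check the value of $v$, remove the one-site terms by passing to the interaction picture. The remaining bond terms have norm at most $t+|V|/4\le3t/2$. The standard iteration then gives
$$
|c(s)|\le2\sum_{n\ge r}\frac{(6zt|s|)^n}{n!}\le2e^{17zt|s|-r}.
$$

For any $\sigma>0$,
$$
\frac1\Omega=\frac{e^{-\sigma\Omega^2}}{\Omega}+\int_0^\infty\mathrm{erfc}\Big(\frac s{2\sqrt\sigma}\Big)\sin(\Omega s)\,ds .
$$
Since $\mathrm{erfc}(s)\le e^{-s^2}$ for $s\ge0$, this implies
$$
|\chi(x,y)|\le\frac2\gamma e^{-\sigma\gamma^2}+2\int_0^\infty e^{-s^2/4\sigma}\min(1,e^{vs-r})\,ds .
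$$
For $r>0$, choose $\sigma=r/(4v\gamma)$ and split the integral at $s=r/(2v)$. Using $\gamma\le v$, we obtain
$$
|\chi(x,y)|\le C_\gamma(1+r)\,e^{-\gamma r/4v}, \tag{10}
$$
with $C_\gamma$ independent of $x$ and $y$. This also holds for $r=0$.

*Step 3: comparison with the box.* Let the torus contain $B$, and write $K=K_B+K_{\rm out}+K_\times$. The last term contains the $O(\ell)$ bonds leaving $B$. Dropping the hops in $K_\times$ and bounding its diagonal part gives, entry by entry,
$$
e^{-T(K-Q)}\ge e^{-C\ell T}\,e^{-TM}\otimes e^{-TK_{\rm out}},
$$
where $C$ is independent of $\ell$, $L$ and $T$.

For $T\ge1$, Perron–Frobenius shows that every entry of $e^{-TM}$ is at least $c_Be^{-T\mathcal E_B}$, with $c_B>0$ independent of $T$ and $L$. Every entry of $e^{-TK_B}$ is at most $e^{-TE_B}$. The density matrix of $\omega_L$ has nonnegative entries, so
$$
\omega_L\big(e^{-T(K-E-Q)}\big)\ge c_B\,e^{T(E_B-\mathcal E_B-C\ell)}\;\omega_L\big(e^{-T(K-E-K_\times)}\big).
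$$
By Jensen's inequality the last factor is at least $e^{-C\ell T}$.

Now apply Lemma 1 and let $L\to\infty$ at fixed $T$. The real-time correlations converge by the Lieb–Robinson bound. Their spectral measures are supported on $[0,\infty)$ and converge weakly, so the imaginary-time correlations in (9) converge as well. Dividing by $T$ and letting $T\to\infty$ gives
$$
E_B-\mathcal E_B\le2C\ell+t^2\sum_{x,y\in\partial B}e^{\varphi_x-\varphi_y}\chi(x,y).
$$
For $h=\gamma/(5v)$, Eq. (10) shows that the sum is $O(\ell)$. Thus $(\mu,h)$ is insulating, and Proposition 1 gives (7).

For $\rho>\rho_0$ take $\mu=\mu_+-\gamma$, and for $\rho<\rho_0$ take $\mu=\mu_-+\gamma$. In both cases $w_\mu(\rho)=\gamma|\delta|+o(\delta)$, which gives (8). ∎

The form $t|\delta|/\Delta$ is the best that such an argument can give. The proof applies equally to a chain. For $V=0$ and $u_x=(-1)^x\Delta/2$, the chain maps to free fermions with bands $\pm(\Delta^2/4+4t^2\cos^2k)^{1/2}$. Its ground state superfluid density near half filling is $4t|\delta|/\Delta+o(\delta)$.

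### B. The registered crystal for all $V\ge0$

**Theorem 2.** *Let $u_x=-\epsilon$ on a periodic set $P$ of density $\rho_C>0$, no two sites of which are adjacent, and let $u_x=0$ elsewhere. Let $V\ge0$ and $\epsilon\ge8zt$. Then $\rho_C$ is a plateau, and there is an absolute constant $C$ such that*
$$
\rho_s(\rho)\le
\begin{cases}
C\,(t/\epsilon)\,(\rho_C-\rho), & 0\le\rho\le\rho_C,\\[2pt]
C\,(1+V/t)\,(\rho-\rho_C), & \rho_C\le\rho\le1 .
\end{cases} \tag{11}
$$

The factor $t/\epsilon$ is the expected one for the superlattices of Ref. [2], where a vacancy moves only at second order in $t$.

*Proof.* We use the loop representation of Refs. [6,7]. Take $h=1/10$ and
$$
-\epsilon+25z^2t^2/\epsilon\le\mu\le-4zt ,
$$
which is an interval of positive length. Let $S_0=P\cap B$. Relative to $S_0$, a vacancy in $P$ costs an energy $\alpha=\mu+\epsilon$, and an interstitial off $P$ costs $\alpha'=-\mu$. The repulsion adds a nonnegative amount. With $\alpha_0=\min(\alpha,\alpha')$, the range of $\mu$ ensures that $\alpha_0\alpha'\ge12.5\,z^2t^2$.

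*Curves.* Expand $Z=\langle S_0|e^{-TM}|S_0\rangle$ in histories. Each history consists of vacancy and interstitial *segments*, which are the maximal time intervals during which a site differs from $S_0$. Orient interstitial segments forward in time and vacancy segments backward.

A hop joins two segments, and a source event terminates one. The segments therefore form closed loops and open strings. Removing any of these curves leaves a valid history. We give a curve the weight
$$
\pi=t^{\#\text{events}}\exp\big[-\alpha\,(\text{vacancy length})-\alpha'(\text{interstitial length})\big].
$$
A string running from a creation event at $x$ to an annihilation event at $y$ has the extra factor $e^{\varphi_y-\varphi_x}\le e^{h\,\#\text{hops}}$.

Say that a loop is *attached* to a vacancy segment $I$ if it has an interstitial segment on a neighbouring site at some time in $I$. Remove all strings, then all loops attached to their vacancy segments, then all loops attached to those, and so on. Afterwards no refilled site is adjacent to a remaining interstitial, so the repulsion energy has not increased. Therefore
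$$
Z\le Z_0\sum_{\text{removed families}}\ \prod\pi, \tag{12}
$$
where $Z_0=\langle S_0|e^{-TK_B}|S_0\rangle\le e^{-TE_B(\rho_C)}$.

*Summing the loops.* We use an induction of Kotecký–Preiss type [21]. For a vacancy segment of duration $|I|$, let $A(I)=\alpha_0|I|/3+1/2$. Let $\hat\pi$ be $\pi$ multiplied by $e^{A(I)}$ for each vacancy segment $I$ of the curve.

Put $c=2\alpha_0/3$ and $c'=ce^{-1/2}\le\alpha'$. Integrating $\hat\pi$ over the duration of one segment gives at most $1/c'$ for a vacancy and $1/\alpha'$ for an interstitial. Share each of these factors equally between the two ends of the segment. Every hop has at least one end off $P$. After summing over its direction, it therefore contributes at most
$$
\theta=\frac{zt\,e^h}{\sqrt{c'\alpha'}},\qquad \theta^2\le\frac{1.5\,e^{0.7}}{12.5}<\frac14 .
$$

Consider loops with $n\ge2$ segments that contain an interstitial segment beginning at a given site and time. Such a loop must also contain a vacancy segment, since it closes in time. Closure fixes the last hop and the duration of the first vacancy segment, whose factor is then at most $e^{1/2}=c/c'$. The total $\hat\pi$-weight per unit starting time is thus at most
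$$
\sum_{n\ge2}\frac{c\,\theta^n}{z}\le\frac c{2z}.
$$
If the interstitial segment is instead required to contain a given time, integration over its starting time adds a factor $1/\alpha'$.

A loop attached to $I$ has a segment on one of $z$ neighbouring sites that either begins during $I$ or contains the lower end of $I$. Hence
$$
\sum_{\text{loops attached to }I}\hat\pi\le\frac c2|I|+\frac c{2\alpha'}\le A(I). \tag{13}
$$

We claim that the total weight of $k$ generations of loops descending from a family of curves is at most $\exp\sum A(I)$, where the sum runs over the vacancy segments of the family. This is trivial for $k=0$. If it holds for $k$, then the weight of $k+1$ generations is at most $\exp\sum\hat\pi$, summed over the attached loops. Equation (13) completes the induction.

The sum in (12) is therefore at most $\exp\sum_{\rm strings}\hat\pi$. Moreover,
$$
\sum_{\rm strings}\hat\pi\le T\,|\partial B|\,\frac{t^2}{c'}\sum_{n\ge0}\theta^n=O(\ell T).
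$$
Letting $T\to\infty$ proves (6) with $\rho_0=\rho_C$. This holds on an interval of $\mu$, so $\rho_C$ is a plateau.

*The slopes.* Apply the one-particle Hamiltonian to the positive function equal to 1 on $P$ and to $zt/\epsilon$ off $P$. This shows that its spectrum lies above $-\epsilon-z^2t^2/\epsilon$. The hard core and the repulsion can only raise the energy, so
$$
g(\mu)=e(\rho_C)-\mu\rho_C\ge-\rho_C\,(\alpha+z^2t^2/\epsilon).
$$
At the lower end of the interval of $\mu$, this gives $w_\mu(0)=-g(\mu)\le26z^2t^2\rho_C/\epsilon$. At the upper end, $e(1)=zV/2-\epsilon\rho_C$ gives $w_\mu(1)\le z(V/2+5t)$.

The function $w_\mu$ is convex and vanishes at $\rho_C\le1/2$. Linear interpolation and Proposition 1 now give (11). ∎

### C. Crystals that break the symmetry of the potential

Divide the lattice into cells $c$ of $p\times p$ sites, where $p$ is a multiple of the period of $u$. Let $\hat c$ be the block of $3\times3$ cells centred at $c$. Let $\sigma_1,\dots,\sigma_m$ be configurations of period $p$ and density $\rho_0$, related to one another by translations that preserve $u$.

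We assume the following *Peierls condition* at some $\mu$. The diagonal part of $K$ equals a constant per site plus $\sum_c\Phi_c$. The $\Phi_c$ are translates of one function of the configuration in $\hat c$. This function is zero if the configuration agrees with some $\sigma_j$ on $\hat c$, and is at least $\kappa>0$ otherwise.

**Theorem 3.** *Under this condition there is $t_0=t_0(p,\kappa)>0$ such that, for $0<t<t_0$, Eq. (1) holds at all densities, with $C$ independent of $\rho$.*

For the superlattices of Ref. [2], the condition holds with $p=6$ when $V/\epsilon$ is large. On the triangular lattice at $\mu=3V/2$, the repulsion and the chemical potential together equal a constant plus $\frac V4\sum(k-1)^2$. The sum runs over elementary triangles, and $k$ is the number of particles in a triangle.

This sum vanishes exactly on the three crystals of density $1/3$. Each of them occupies three of the nine pinning sites in a cell. Share the energy of each triangle equally among the blocks that contain it, and add $-\epsilon(N_{P\cap c}-3)$ to $\Phi_c$, where $N_{P\cap c}$ counts the occupied pinning sites in $c$. One may then take $\kappa=V/36-6\epsilon$. The same construction applies to the crystal of density $2/3$ at $\mu=9V/2$, and to the checkerboard crystal on the square lattice at $\mu=2V$.

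*Proof.* We verify (6) for $h=1$ by a Peierls argument in space-time, with the contours of Ref. [5]. Let $\ell$ be a multiple of $p$, and expand $Z=\langle\sigma_1|e^{-TM}|\sigma_1\rangle$ in histories.

At the cost of a factor $e^{O(\ell T)}$, we replace the diagonal energy by $\sum_{\hat c\subset B}\Phi_c$, omitting the constant. The initial and final configurations coincide. The product of all source factors $e^{\mp\varphi_x}$ therefore equals $e^{X}$, where $X$ is the total displacement of the hops.

*Contours.* Divide time into layers of duration $\tau_0$, with $T$ a multiple of $\tau_0$. A *cube* is a cell times a layer. The *shell* consists of the cubes in the first and last layers, together with those for which $\hat c\not\subset B$. All source events lie in the shell.

A cube outside the shell is *regular*, with label $j$, if the configuration on $\hat c$ equals $\sigma_j$ throughout the closed layer. All other cubes are irregular. Two regular cubes that touch, even at a corner, have the same label.

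Let $Y$ be the component of irregular cubes that contains the shell, where touching cubes count as connected. Let $D_1,D_2,\dots$ be the face-connected components of its complement. The cubes of $D_i$ that touch $Y$ are regular, and they form a connected set [22]. They therefore have a common label $j_i$.

Extend the history in $D_i$ by $\sigma_{j_i}$ outside $D_i$. The result is a history without sources that begins and ends at $\sigma_{j_i}$, so its net displacement is zero. The weight of the original history is the product of the weights of these histories and of the weight on $Y$. Only hops in $Y$ contribute to $e^X$, and each contributes a factor of at most $e$.

*Removing $Y$.* Suppose that the history in a cube of $D_i$ deviates from $\sigma_{j_i}$. Then neither this cube nor its eight neighbours in the layer touch $Y$. All cubes of that layer within two cells of it therefore belong to $D_i$. In particular, deviations in different components are at least five cells apart.

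Translate the history in each $D_i$ by a vector in $[0,p)^2$ that preserves $u$ and maps $\sigma_{j_i}$ to $\sigma_1$. Its weight does not change. After the translations, no block $\hat c$ meets deviations from two different components. They can thus be superposed on the background $\sigma_1$, and their weights multiply.

Given $Y$ and the labels, this map is injective. The sum over the contents of all the $D_i$ is therefore at most $Z_0$, the partition function without sources.

*Summing over $Y$.* The history on $Y$ is specified by its events and by the configuration at the bottom of each cube. These data also determine the labels. Assign each hop to the cube in which it starts. The weight of the possible single events in one cube sums to at most $\lambda=(z+2)\,e\,p^2t\tau_0$.

Consider a cube of $Y$ outside the shell. Either an event of $Y$ touches its block during its layer, or the configuration on the block is constant and the cube carries a factor of at most $e^{-\kappa\tau_0}$. One event touches at most 18 blocks. For $\lambda\le1$, put
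$$
\vartheta=\max\big(e^{-\kappa\tau_0},\lambda^{1/18}\big).
$$
Extracting one factor $\lambda$ from each event, we find that the total weight on $Y$ is at most $(2^{p^2}e)^{|Y|}\vartheta^n$. Here $n$ is the number of cubes of $Y$ outside the shell.

The number of possible sets $Y$ with a given $n$ is at most $C_0^{|{\rm shell}|+n}$, with $C_0$ absolute. Choose first $\tau_0$ large and then $t$ small, so that $2^{p^2}eC_0\vartheta\le1/2$. Then
$$
Z\le Z_0\,e^{O(\ell T+\ell^2)}.
$$
Restoring the omitted terms and letting $T\to\infty$ gives (6). Proposition 1 completes the proof. ∎

## V. Conclusions

We have shown, in three regimes, that the superfluid density of a doped crystal of hard core bosons is bounded by a multiple of the concentration of vacancies or interstitials. The bound follows from a property of the undoped crystal: a finite bias cannot drive a bulk current through it. For $|V|\le2t$ this property follows from the existence of a density plateau alone, however narrow. At strong pinning or small hopping it follows from a convergent sum over defects.

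Within these regimes, a superfluid signal must do more than vanish at the crystal density, as proposed in Ref. [2]. It must vanish at least linearly from both sides.

Our constants are not optimized. Points with $V>2t$ and moderate pinning, such as $V=4t$, $\epsilon=5t$ in Ref. [2], are not covered by Theorems 1 and 2, and Theorem 3 gives no numerical threshold. Proposition 1 applies there, but its hypothesis remains to be verified. A matching lower bound, which would prove that the doped crystal is superfluid, is not established here.
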